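\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}

\title{The random infinite squaring of a rectangle has finite length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Addario-Berry and Leavitt constructed random squarings of rectangles which converge almost surely to the squaring of the uniform infinite $3$-connected planar map. They showed that the limit has one point of accumulation, and asked whether its box-counting dimension exceeds one. We prove that the side lengths of its squares are $p$-summable for some $p<1$. The limit therefore has dimension one and, unlike the squaring of the square lattice, finite length. We also give explicit polynomial rates for the almost sure convergence and for the accumulation of the squares.
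\end{abstract}
\maketitle

\section{\large\bf Introduction}

A large random planar map, drawn so as to respect its conformal structure, is expected to resemble Liouville quantum gravity (LQG) \cite{DS}. Results of this kind are known for square tilings of mated-CRT maps \cite{BGS}. Recent preprints treat tree-weighted maps \cite{H,HY} and the uniformization of Fortuin--Kasteleyn maps \cite{OAI}. None of these works concerns the electrical currents in a uniform $3$-connected map, and we do not use them.

Those currents are the side lengths in the model of Addario-Berry and Leavitt \cite{AL}. They apply the construction of Brooks, Smith, Stone and Tutte \cite{BSST} to the growing sequence of maps $G_n$ from \cite{A}, and obtain squarings $S_n$ of rectangles of height one. Their main theorem states that $S_n$ converges almost surely, in the Hausdorff distance $d_H$, to the squaring $S_\infty$ of the uniform infinite $3$-connected planar map $G_\infty$, and that $S_\infty$ has a single point of accumulation $Z$. We strengthen it as follows.

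\begin{theorem}\label{main}
There is a constant $\zeta>0$ such that almost surely the following hold as $\eps\to0$ and $n\to\infty$.
\begin{enumerate}[(a)]
\item The number of squares of $S_\infty$ with side greater than $\eps$ is $O(\eps^{-1+\zeta})$. In particular $S_\infty$ has finite length, and the number of discs of radius $\eps$ needed to cover it is of order $1/\eps$.
\item All but at most $\eps^{-8/3+o(1)}$ squares of $S_\infty$ lie within distance $\eps$ of $Z$.
\item $d_H(S_n,S_\infty)\le n^{-1/8+o(1)}$.
\end{enumerate}
\end{theorem}

Part (a) is the main result. It answers question (2) of \cite[\S6]{AL}: the box-counting dimension exists and equals one. Part (b) gives an upper bound for the growth asked about in question (4). We do not expect the exponents to be sharp, and our $\zeta$ is not explicit.

Finite length cannot follow from planarity, recurrence and stationarity alone. In $\mathbb Z^2$ the current at distance $r$ from the root edge is typically of order $r^{-2}$. There are then about $1/\eps$ squares larger than $\eps$, and the length is infinite. The closest earlier results that we know are the localization theorems of Schild, Rao and Srivastava \cite{SRS} and of Gurel-Gurevich, Nachmias and Sachdeva \cite{GNS}. The latter bounds the total absolute current in an $n$-vertex graph, averaged over the root edge, by $O(\log n)$, which is the order attained by the grid.

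To do better than the grid we show that a typical edge is surrounded, at a positive fraction of scales, by a \emph{neck}: an annulus of small conductance with less volume than the region it encloses. Necks force the area of the squaring onto a polynomially small fraction of the squares. We find them by peeling a general quadrangulation along Brownian motion on its Riemann surface. This follows the explorations by random walk in \cite{BC} and by $\mathrm{SLE}_6$ in \cite{C1}. The passage from necks to concentration is a porosity argument in the spirit of \cite{BS}. We also use the divisible sandpile of \cite{LP}; the idea of deriving a weak-type estimate from an obstacle problem comes from work on Riesz transforms \cite{OSS}.

Section~\ref{prelim} sets up notation and states the results we quote. Section~\ref{rates} proves the rates in (b) and (c). Section~\ref{local} bounds the currents as well as one can in the grid. Necks are constructed in Section~\ref{necks}, and Section~\ref{length} uses them to gain a power. The theorem is assembled in Section~\ref{proof}, and Section~\ref{quests} lists what remains open.

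\section{\large\bf Preliminaries: currents, trees and peeling}\label{prelim}

The letters $c,C$ denote positive deterministic constants. In almost sure statements, the terms $O(\cdot)$ and $o(\cdot)$ may be random. The \emph{energy} of a function on the vertices of a graph is the sum of its squared increments over the edges.

\subsection{Currents and squares}\label{currents}
We use the following facts from \cite{A,AL}. The map $G_\infty$, with root edge $e=st$, is the local limit in law of uniform rooted $3$-connected maps. It is one-ended, its faces are finite, it and its dual are recurrent, and $\deg s$ has an exponential tail. As a local limit it is self-dual in law and satisfies the mass transport principle
\[
\E\sum_f M(G_\infty,e,f)=\E\sum_f M(G_\infty,f,e)\qquad(M\ge0).
\]
In particular, an almost sure property of the root edge holds at every edge.

Let $G$ be $G_n$ or $G_\infty$, and let $Q$ be the associated quadrangulation. The vertices of $Q$ are the vertices of $G$ (\emph{primal}) and the faces of $G$ (\emph{dual}). The faces of $Q$ correspond to the edges of $G$, and we call these objects \emph{cells}. Thus a cell has four vertices. Two cells are adjacent if they share a vertex, and $\cB(f,r)$ is the ball of radius $r$ about $f$ for this adjacency. The cells around a connected set of vertices of $Q$ form a connected subgraph of both $G$ and $G^*$.

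Orient the edges of $G$. Write $\nabla u(f)$ for the value of $u$ at the tail of $f$ minus its value at the head, $\dv$ for the adjoint of $\nabla$, and $\Delta=\dv\nabla$. For a primal vertex $v$ let $\chi_v=\nabla 1_v$, and for a dual vertex $v$ let $\chi_v$ be the signed indicator of the boundary of that face. The closed spans of these two families are orthogonal complements in $\ell^2(\text{cells})$; for $G_\infty$ this uses recurrence \cite[Chapter 9]{LyPe}. Let $Y$ be the projection onto the first span. It is the symmetric \emph{transfer current matrix}.

For a cell $g$, let $h_g$ be the function on the vertices of $Q$ whose gradient is $Y1_g$ on $G$ and $1_g-Y1_g$ on $G^*$. We normalize it to vanish at the head of $g$ and at the dual vertex of $g$ where it is smaller. It is bounded, and it is harmonic on $G$ or $G^*$ at every vertex not on $g$. In the \emph{squaring rooted at $g$}, a cell $f\ne g$ with primal vertices $u,v$ and dual vertices $u',v'$ has the square
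\[
[h_g(u'),h_g(v')]\times[h_g(u),h_g(v)],
\]
of side $|Y(g,f)|$. These squares tile a rectangle of height $Y(g,g)$ and width $1-Y(g,g)$. Taking $g=e$, scaling to height one and forming the closed union of the boundaries of the squares gives $S_n$ or $S_\infty$.

If a vertex $v$ is not on $g$, the squares of the cells around $v$ lie along one segment and cover it on both sides. In $G_\infty$, every vertex lies on a cell whose square has positive size \cite[\S3]{AL}.

\subsection{The growth procedure}\label{growth}
We recall the construction in \cite{A}, which rests on \cite{FPS,LW}. Let $T_n$ be a uniform plane tree with $n$ inner nodes, all of degree three, rooted at an oriented edge. Subdividing the root edge turns $T_n$ into a uniform binary tree with $n+1$ inner nodes. The trees are coupled so that they increase to a one-ended tree $T_\infty$.

The tree $T_\infty$ has a spine $v_1,v_2,\dots$ making independent uniform left and right turns. Independent critical binary Galton--Watson trees hang from the spine. Let $T^{(L)}$ be the finite component left by deleting the edge $v_Lv_{L+1}$.

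Let $(a_i)_{i\in\mathbb Z}$ be the oriented edges in contour order, with $a_0$ the root. The law of $T_\infty$ is invariant under rerooting at $a_i$. The corner at the tail of $a_i$ gets a label $\lambda_i$, where $\lambda_0=0$ and $\lambda_{i+1}-\lambda_i$ is $3$ at a leaf and $-1$ at an inner node. The corner labels at a node are within $C$ of the \emph{label of the node}, which is a sum of signs recording the left and right turns on the path to it from the root.

For $m\le\lambda_i$ put $\pi(i,m)=\min\{j\ge i:\lambda_{j+1}<m\}$. The corner at this time is an inner corner with label $m$. The quadrangulation $Q_\infty$ of $G_\infty$ is obtained by gluing the leaf visited at each time $i$ to the corner at time $\pi(i,\lambda_i)$. So its vertices are the inner nodes, its edges are the edges of the tree, and labels change by at most $C$ along an edge. The nodes visited at times $\pi(i,\lambda_i),\pi(i,\lambda_i-1),\dots$ form a path in $Q_\infty$, the \emph{descending path from $i$}.

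The same gluing rule applied to $T_n$ gives $Q_n$, after the unmatched leaves are attached to a hexagon with one chord. Let $f_i$ be the cell on a fixed side of $a_i$, the side being chosen so that $f_0=e$. Each cell equals $f_i$ for four values of $i$.

\subsection{Peeling}\label{peeling}
Consider rooted quadrangulations with a boundary of length $2\ell$, not necessarily simple. The Boltzmann law gives weight $12^{-N}$ to each one with $N$ inner faces. Let $\Pp^\bullet_\ell$ be the analogous law on maps with a marked vertex, the \emph{target}. Let $\Pp^\infty_\ell$ be the local limit as $N\to\infty$, with the target at infinity. When $\ell=2$ we count the boundary face as one more face, the root face. Then $\Pp_2^\infty$ is the law of the uniform infinite planar quadrangulation (UIPQ).

A peeling exploration maintains an explored map with one hole, and an unexplored map which fills the hole. At each step we choose an edge on the boundary of the hole, using the explored map and independent randomness. Behind it we find either a new face or another boundary edge. In the second case the two edges are glued, and the new hole not containing the target is filled in. Thus the unexplored map is the component of the target when the peeled edges are deleted.

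After $n$ steps, let $P_n$ be half the boundary length of the hole and $V_n$ the number of faces revealed. Let $\tau_j$ be the first time that $P_n=j$. The following facts are in \cite{Bu,C2}.
\begin{enumerate}[(P1)]
\item Given the past, the unexplored map has law $\Pp^\bullet_{P_n}$, respectively $\Pp^\infty_{P_n}$. The law of $(P,V)$ does not depend on how edges are chosen.
\item There is a centred random walk with steps at most $1$, taking the step $-j$ with probability asymptotic to $cj^{-5/2}$, of which $P$ is a Doob transform. The harmonic function is $4^{-p}\binom{2p}p$ under $\Pp^\bullet_\ell$, and $p$ times this under $\Pp^\infty_\ell$. Hence $P$ is a martingale under $\Pp^\bullet_\ell$, and for an event $\mathcal A$ determined by a stopping time $\sigma$,
\[
\Pp^\infty_\ell(\mathcal A,\ \sigma<\infty)=\ell^{-1}\,\E^\bullet_\ell[P_\sigma;\ \mathcal A,\ \sigma<\infty].
\]
\item A step $+1$ reveals one face. A step $-j$ reveals an independent Boltzmann map with boundary length $2j-2$. Its number of faces has mean $O(j^2)$ and, after division by $j^2$, a limit law with unbounded support.
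\item Under $\Pp^\bullet_\ell$ the map has at least $k$ vertices with probability at most $C\ell/\sqrt k$. Under $\Pp^\bullet_2$ its number of faces lies in $[k,2k]$ with probability at least $c/\sqrt k$.
\end{enumerate}
By (P3), the expected volume is at most $C$ times the expected quadratic variation of $P$. Optional stopping and (P2) therefore give, for $p\le\ell$,
\begin{equation}\label{vol}
\Pp^\bullet_p(\tau_\ell<\infty)=p/\ell,\qquad \E^\bullet_p V_{\tau_\ell\wedge\tau_0}\le Cp\ell,\qquad \E^\infty_pV_{\tau_\ell}\le C\ell^2.
\end{equation}
The walk in (P2) converges, after rescaling, to a stable process. So under $\Pp_\ell^\infty$ a downward step of size at least $\ell/4$ precedes $\tau_{2\ell}$ with probability at least $c$. By (P3),
\begin{equation}\label{heavy}
\liminf_{\ell\to\infty}\Pp^\infty_\ell(V_{\tau_{2\ell}}\ge K\ell^2)>0\quad\text{for every }K.
\end{equation}

\section{\large\bf Rates of convergence and of accumulation}\label{rates}

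We begin with the geometry of balls in $Q_\infty$.

\begin{lemma}\label{balls}
Almost surely, the following hold.
\begin{enumerate}[(i)]
\item $|\cB(e,r)|=r^{4+o(1)}$. The vertices and sides of the cells of $\cB(e,r)$ belong to a tree $T^{(L)}$ of size $r^{4+o(1)}$, and these vertices have degree $O(\log r)$.
\item For each $\delta>0$ and all large $n$, the ball $\cB(e,n^{1/8-\delta})$ is the same in $Q_n$ and in $Q_\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
A critical binary Galton--Watson tree has size at least $x$ with probability of order $x^{-1/2}$, and height at least $x$ with probability $O(1/x)$. Given the unordered shape of $T_\infty$, the label of a node is a sum of independent signs, and along the spine the labels form a simple random walk. Borel--Cantelli along dyadic $L$, with Hoeffding's inequality for the labels, shows that almost surely
\begin{equation}\label{tree}
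\begin{gathered}
|T^{(L)}|=L^{2+o(1)},\qquad \operatorname{height}(T^{(L)})\le L^{1+o(1)},\\
\max_{T^{(L)}}|\text{label}|\le L^{1/2+o(1)},\qquad \min_{j\le L}\,\text{label}(v_j)\le-L^{1/2-o(1)}.
\end{gathered}
\end{equation}

Let $v_L$ be the first spine node with label below $-C'r$, where $C'$ is a large constant. Then $L=r^{2+o(1)}$. The contour interval of $T^{(L)}$ begins and ends at $v_L$. Consider a node of $T^{(L)}$ whose label exceeds that of $v_L$ by more than a constant. By the gluing rule, its own leaves are glued within $T^{(L)}$, and all leaves glued to it come from $T^{(L)}$. Since labels change boundedly along edges, the ball $\cB(e,r)$ is contained in, and determined by, $T^{(L)}$. The same reasoning applies in $Q_n$ once $T_n$ contains $T^{(L)}$.

Conversely, the descending paths from the corners of $T^{(L)}$ all merge on reaching a label below those in $T^{(L)}$. So the inner nodes of $T^{(L)}$ are within distance $L^{1/2+o(1)}$ of the root. This proves the volume estimate. By rerooting invariance and the exponential tail, the vertex of $Q_\infty$ at the tail of $a_i$ has degree $O(\log(2+|i|))$. This completes (i).

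For (ii), put $N=n+1$ and let $\operatorname{Cat}(z)$ be the Catalan generating function. A given word of length $d<N$ is an inner node of $T_n$ with probability
\[
p_N(d)=\frac{[z^{N-d-1}]\operatorname{Cat}(z)^{d+2}}{[z^N]\operatorname{Cat}(z)}
=\frac{(d+2)N}{2N-d}\prod_{i=0}^{d-1}\frac{N-1-i}{2N-i}.
\]
Thus $p_\infty(d)=(d+2)2^{-d-1}$ and $p_\infty(d)-p_N(d)\le C2^{-d}(d+1)^3/N$. As $T_n\subset T_\infty$, the two trees differ at some height at most $H$ with probability at most $CH^4/n$. By Borel--Cantelli along dyadic $n$ and monotonicity, they eventually agree up to height $n^{1/4-\delta}$. For $r=n^{1/8-\delta}$, the tree $T^{(L)}$ above has height at most $n^{1/4-2\delta+o(1)}$.
\end{proof}

A \emph{$k$-piece} is a finite component of $T_\infty$ minus an edge which has at most $k$ inner nodes and is maximal with this property. Distinct $k$-pieces are disjoint. Given a piece, let $U$ be its set of inner nodes and $F$ the set of cells with a vertex in $U$.

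We next define a boundary for the piece. Suppose that the contour enters it along $a_p$ and leaves along $a_q$. Follow the descending paths from $p$ and from $q+1$ until the label $\min_{p\le i\le q+1}\lambda_i-1$, where they meet. Let $\Pi$ be their union, and let $B$ be the set of cells with a vertex in $\Pi$. Then $B$ is connected in $G_\infty$ and in its dual.

Every edge from $U$ to its complement has an end in $\Pi$. This is clear for $a_p$. A leaf visited at a time $i\le p$ and glued inside the piece is glued at time $\pi(p,\lambda_i)$. A leaf visited at a time $i\in(p,q]$ and glued outside is glued at time $\pi(q+1,\lambda_i)$. It follows that $B$ contains every cell with vertices both in and outside $U$.

By \eqref{tree} and Lemma~\ref{balls}, the root edge lies in a $k$-piece for all large $k$, and for this piece
\begin{equation}\label{piece}
|U|=k^{1+o(1)},\qquad |B|\le k^{1/4+o(1)},\qquad F\cup B\subset\cB(e,k^{1/4+o(1)}).
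\end{equation}

For $f\in F$, let $\theta_f$ be the projection of $1_f$ onto the orthogonal complement of $\{\chi_u:u\in U\}$ in $\ell^2(F)$. Let $\Omega(f)$ be the larger of the oscillations of $h_f$ over the primal and over the dual vertices of the cells of $B$. Both $\|\theta_f\|$ and $\Omega(f)$ are unchanged if primal and dual are exchanged.

\begin{lemma}\label{trace}
For every piece,
\[
\sum_{f\in F}\|\theta_f\|^2=|F|-|U|\le2|B|,\qquad \sum_{f\in F}\Omega(f)^2\le C|B|\log^2|B|.
\]
\end{lemma}

\begin{proof}
The vectors $\chi_u$, $u\in U$, are linearly independent because $U$ is finite and the map is infinite. So the first sum is the trace of a projection of rank $|F|-|U|$. Since $Q_\infty$ is simple, planar and bipartite, at most $2|U|$ edges have both ends in $U$. At most $4|B|$ edges have exactly one end in $U$. Counting the corners of the cells of $F$ gives
\[
4|F|\le\sum_{u\in U}\deg u+3|B|\le4|U|+7|B|.
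\]

For the second sum we use Rademacher--Menshov chaining. Walk around a spanning tree of $B$ in $G_\infty$. Let $\xi$ be the signed sum of the edges in a segment of this walk, so that $\|\xi\|^2$ is at most the length of the segment. The increment of $h_f$ along the segment is $\pm\langle Y1_f,\xi\rangle=\pm(Y\xi)(f)$. The squares of these increments sum over $f$ to at most $\|\xi\|^2$. Every segment is a union of at most $C\log|B|$ dyadic segments, and all dyadic segments together have length at most $C|B|\log|B|$. Cauchy--Schwarz gives the bound for primal vertices. For dual vertices, replace $Y$ by $I-Y$.
\end{proof}

Fix $\delta>0$. Put $X_i=\|\theta_{f_i}\|^2+\Omega(f_i)^2$ if $a_i$ lies in a $k$-piece with $|U|\ge k^{1-\delta}$ and $|B|\le k^{1/4+\delta}$, and put $X_i=0$ otherwise. This sequence is stationary. The oriented edges of a piece occupy $4|U|$ consecutive times, and Lemma~\ref{trace} bounds the average of $X_i$ over those times. Hence, for large $k$,
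\begin{equation}\label{mean}
\E X_i\le k^{-3/4+3\delta}.
\end{equation}
Together with \eqref{piece} and Borel--Cantelli, this shows that almost surely, for the piece of the root and along powers of two,
\begin{equation}\label{small}
\|\theta_e\|+\Omega(e)\le k^{-3/8+o(1)}.
\end{equation}

\begin{proposition}\label{bc}
Parts (b) and (c) of Theorem~\ref{main} hold.
\end{proposition}

\begin{proof}
Take the $k$-piece of the root, with $k$ a large power of two. Call a vertex \emph{exterior} if it is neither in $U$ nor on a cell of $B$. An exterior vertex lies on no cell of $F$. So $h_e$ is harmonic there, and none of its neighbours is in $U$. By recurrence and the maximum principle, the values of $h_e$ at exterior vertices lie within the range of its values on $B$, separately for primal and dual vertices.

All squares of cells outside $F$ therefore lie in a closed box of diameter at most $2\Omega(e)$, and this box contains $Z$. Since $|F|\le k+2|B|\le 2k$, part (b) follows from \eqref{small}.

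For (c), let $k$ be a power of two of order $n^{1/2-5\delta}$. By \eqref{piece} and Lemma~\ref{balls}(ii), $Q_n$ and $Q_\infty$ agree on a ball containing $F\cup B$ and its neighbours. Write $Y'$ and $h'_e$ for the objects of $G_n$. The vector $1_e-\theta_e$ is a combination of the $\chi_u$ with $u\in U$, on which $Y$ and $Y'$ act identically. So
\[
\|Y'1_e-Y1_e\|_{\ell^2(F\cup B)}\le2\|\theta_e\|.
\]
Thus $h_e'-h_e$ oscillates by at most $2|B|^{1/2}\|\theta_e\|$ over the primal vertices of $B$, and likewise over the dual ones. This difference is harmonic at every vertex of $U$, since the sources cancel. It also vanishes at one primal and one dual vertex of $e$. It is therefore bounded by $2|B|^{1/2}\|\theta_e\|$ on all vertices of $F\cup B$.

Put $\eta=\Omega(e)+|B|^{1/2}\|\theta_e\|\le k^{-1/4+o(1)}$. We have shown that each cell of $F\cup B$ has its two squares within $C\eta$ of each other. By the maximum principle in each map, all other squares of both squarings lie within $C\eta$ of the square of a fixed cell of $B$. The heights of the rectangles also differ by at most $C\eta$, and $Y(e,e)>0$. Hence $d_H(S_n,S_\infty)=O(\eta)$. Now let $\delta\to0$.
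\end{proof}

\section{\large\bf Localizing the currents}\label{local}

Fix $k\ge1$ and put $\eta=2/k$. Let $\omega$ be a finitely supported measure on the vertices of $G_\infty$. Consider the finitely supported functions $u\ge0$ with
\[
\omega-\Delta u\le\eta\deg.
\]
Such functions exist. Indeed, if $\mathsf P$ is the transition matrix of simple random walk and $u=\sum_{j<J}\omega\mathsf P^j/\deg$, then $\omega-\Delta u=\omega\mathsf P^J$, and $\omega\mathsf P^J/\deg\to0$ uniformly on an infinite graph.

The pointwise infimum $u[\omega]$ of all such functions is again one of them. It is the odometer of the divisible sandpile. By minimality, $\omega-\Delta u[\omega]$ equals $\eta\deg$ wherever $u[\omega]>0$. Elsewhere it is clearly nonnegative, and its total mass is $\|\omega\|_1$. So at most $\|\omega\|_1/\eta$ edges meet the support of $u[\omega]$.

Write $u_v=u[\delta_v]$. For a cell $f$ with primal vertices $v,v'$, let $A_k(f)$ be the set of edges meeting the support of $u_v$ or $u_{v'}$. Then $|A_k(f)|\le k$. Put
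\[
R_k(f)=\sum_{g\notin A_k(f)}Y(f,g)^2.
\]

\begin{lemma}\label{sand}
$\E R_k(e)\le4/k$.
\end{lemma}

\begin{proof}
Let $\nu_v=\delta_v-\Delta u_v$, let $w=u_s-u_t$, and let $\xi=Y1_e-\nabla w$. Then $R_k(e)\le\|\xi\|^2$ and $\dv\xi=\nu_s-\nu_t$. Wherever $u_s>u_t$ we have $\nu_s=\eta\deg\ge\nu_t$, and symmetrically. Hence
\[
\langle\xi,\nabla w\rangle=\sum_v(\nu_s-\nu_t)(v)\,(u_s-u_t)(v)\ge0.
\]
As $\xi$ lies in the range of $Y$, it follows that
\[
\|\xi\|^2\le\langle\xi,Y1_e\rangle=Y(e,e)-[u_s(s)-u_s(t)]-[u_t(t)-u_t(s)].
\]
The two brackets have the same law, and they are nonnegative since $u_v$ is maximal at $v$. Given the map and $s$, the vertex $t$ is a uniform neighbour of $s$. So each bracket has mean
\[
\E[\Delta u_s(s)/\deg s]\ge\E[1/\deg s]-\eta.
\]
Self-duality gives $\E Y(e,e)=1/2$. Self-duality and Euler's formula for the finite maps give $\E[1/\deg s]=1/4$. Therefore $\E\|\xi\|^2\le2\eta$.
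\end{proof}

We shall also need to know that nearby cells have almost the same set $A_k$.

\begin{lemma}\label{union}
There is $\alpha\in(0,1)$ such that almost surely, for all large $k$, the union of $\cB(e,k^\alpha)$ and the sets $A_k(f)$, $f\in\cB(e,k^\alpha)$, has at most $2k$ cells.
\end{lemma}

\begin{proof}
Let $J$ be a power of two with $\sqrt k/2<J\le\sqrt k$, and use the $J$-piece of the root. Put $W=\cB(e,J^{1/500})$. By Lemma~\ref{balls}(i), for large $J$ all vertices of $W$ are in $U$, and each cell of $W$ is $f_i$ for some edge $a_i$ of this piece with $|i|\le J^{1/100}$. Apply \eqref{mean} with $\delta=1/100$, summed over these $i$. By Borel--Cantelli, eventually $\|\theta_f\|^2\le J^{-0.7}$ for all $f\in W$.

For a primal vertex $v\in U$, let $\omega_v$ be the exit distribution from $U$ of the random walk on $G_\infty$ started at $v$. Let $g_v$ be the function supported in $U$ with $\Delta g_v=\delta_v-\omega_v$. Suppose $f\in W$ runs from $v$ to $v'$. The projection of $1_f$ onto the span of the primal $\chi_u$, $u\in U$, is $\nabla(g_v-g_{v'})$. The dual $\chi_u$ have no divergence, so $\omega_v-\omega_{v'}=\dv\theta_f$.

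This measure lives outside $U$, where only cells of $B$ contribute to $\dv\theta_f$. Hence $\|\omega_v-\omega_{v'}\|_1\le2|B|^{1/2}\|\theta_f\|$. By \eqref{piece}, the sum of these bounds over $f\in W$ is eventually at most one. Since $W$ is connected in $G_\infty$, the pointwise maximum $\omega^*$ of the $\omega_v$ over the primal vertices $v$ of $W$ has mass at most two.

For each such $v$, minimality gives $u_v\le g_v+u[\omega^*]$. So the union in question, with $W$ as the ball, has at most $|F|+2/\eta\le2k$ cells. Any $\alpha<1/1000$ will do.
\end{proof}

\section{\large\bf Necks at all scales}\label{necks}

Suppose that the cells of $Q_\infty$ carry weights $\mu(f)\ge1$. A \emph{$\gamma$-neck around $f$} is a pair of finite sets of cells $H\subset D$, with $f\in H$, satisfying three conditions.
\begin{itemize}
\item $\mu(D)\le2\mu(H)$.
\item The vertices of the cells in $H$ span a connected subgraph of $Q_\infty$, and so do the vertices of the cells outside $D$.
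\item Some function $\varphi$ on the vertices of $Q_\infty$, of energy at most $\gamma$, is at least $3/4$ on the first of these vertex sets and at most $1/4$ on the second.
\end{itemize}
Necks $(H_i,D_i)$ are \emph{nested} if $D_i\subset H_{i+1}$ for all $i$.

\begin{proposition}\label{neckprop}
There are random weights $\mu\ge1$, with $\E\mu(e)<\infty$, such that the weighted map satisfies the mass transport principle and has the following property. For every $\gamma>0$ there is $c>0$ such that almost surely, for all large $r$, the ball $\cB(e,r)$ contains at least $c\log r$ nested $\gamma$-necks around $e$.
\end{proposition}

We prove this by realizing $Q_\infty$ inside the UIPQ. Two lemmas on general quadrangulations come first.

Take a uniform rooted quadrangulation of the sphere with $N\ge3$ faces, and make it a Riemann surface by treating each face as a unit square. Mark the centres of three distinct uniform faces, and map the surface conformally to the Riemann sphere so that the marks go to $0,1,\infty$. Let $d(\cdot)$ denote chordal diameter in this embedding. For a face $f$, let $\deg f$ be the sum of the degrees of the vertices at its four corners.

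\begin{lemma}\label{sphere}
$\E\sum_f d(f)^2\deg f\le C$, uniformly in $N$.
\end{lemma}

\begin{proof}
Write $M_j(N)=\E\sum_fd(f)^2(\deg f)^j$. If a closed topological disc on the surface contains at most one mark, its diameter is at most $C$ times that of its boundary. Indeed, when the boundary is small, its larger side contains at least two marks. The same holds for a face.

\emph{Length and area.} In the flat metric, the ball of radius $0.7$ about a vertex $v$ is embedded and contains no mark. Let $m_v$ be the spherical area of its image. These balls overlap boundedly, so $\sum_v m_v\le C$. The circles about $v$ with radii between $0.5$ and $0.7$ have flat length at most $C\deg v$. By Cauchy--Schwarz, one of them has an image of squared length at most $Cm_v\deg v$.

The boundary of a face is covered by the balls of radius $0.5$ about its vertices. So $d(f)^2\le C\sum_{v\in f}m_v\deg v$, which gives $M_{-2}(N)\le C$. H\"older's inequality now yields
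\begin{equation}\label{holder}
M_0(N)\le CM_1(N)^{2/3}.
\end{equation}

\emph{Diameter is determined from outside.} Let $K$ be a nonempty connected union of edges. Let $\delta(K)$ be the least hyperbolic distance between two marks in the complement of $K$, capped at $1$. Marks in different components are at infinite distance. We claim that
\[
c\,d(K)\le\delta(K)\le C\,d(K).
\]
For the upper bound we may assume that $d(K)$ is small. Two marks are then at distance at least $c$ from a cap of radius $d(K)$ containing $K$, and we compare with the complement of this cap.

For the lower bound, suppose that marks $p,q$ are at hyperbolic distance $\rho<1$, and let $z,z'\in K$. Their component is simply connected. Send $p$ to $0$ and $z$ to $\infty$ by a M\"obius map. Koebe's theorems show that the image of $q$ has modulus at most $C\rho$ times that of the image of $z'$. In terms of chordal distances,
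\[
\frac{|p-q|\,|z-z'|}{|q-z|\,|p-z'|}\le C\rho .
\]
Hence $|z-z'|\le C\rho$, which proves the claim.

\emph{Surgery.} Choose a corner of a face $f$, at a vertex $v$. Let $a$ be the side of $f$ following this corner, and let $a'\ne a$ be any other edge at $v$. Cut along $a\cup a'$, splitting $v$ in two, and insert a new unmarked face $f'$.

The operation can be undone from the new map and the chosen corner of $f$, because $f'$ lies across the side following that corner. The complement of $\partial f\cup a'$ in the old surface is conformally equivalent, with its marks, to the complement of $\partial f\cup\overline{f'}$ in the new one. By the claim, the old value of $d(f)$ is at most $C$ times the new value of $d(f)+d(f')$.

Now sum over all maps and choices, taking the root to be a corner of the first marked face. A face $f$ admits at least $c\deg f$ choices. By Tutte's formula, the numbers of marked maps with $N+1$ and $N$ faces have bounded ratio. We obtain $M_1(N)\le CM_0(N+1)$.

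Combined with \eqref{holder}, this gives $M_0(N)\le CM_0(N+1)^{2/3}$. Iterate $j$ times, use $M_0(N+j)\le4(N+j)$, and let $j\to\infty$. Thus $M_0$ is bounded, and so is $M_1$.
\end{proof}

\begin{lemma}\label{annulus}
There are $c,K>0$ and an integer $\Lambda\ge2$ such that, for all large $\ell$, some peeling exploration has the following property with $\Pp^\infty_\ell$-probability at least $c$. We have $V_{\tau_{\Lambda\ell}}\le K\ell^2$, and there is a function of energy at most $K$ which equals $1$ on the boundary of the map and vanishes on the part unexplored at time $\tau_{\Lambda\ell}$.
\end{lemma}

\begin{proof}
Work first under $\Pp_2^\bullet$. Run Brownian motion on the surface from the centre of the root face, and peel an edge whenever the motion hits it on the boundary of the hole. The motion never hits a vertex, and its path up to the next such hit uses only the explored map. So this is a peeling exploration, and the same rule makes sense under $\Pp^\infty_2$.

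For a constant $K_0$ fixed below, let $\sigma$ be the first time $n\ge\tau_\ell$ at which the explored map carries a $[0,1]$-valued function with these properties:
\begin{itemize}
\item it has energy at most $K_0$;
\item it equals $1$ on all vertices explored by time $\tau_\ell$;
\item it vanishes at all but at most $K_0$ vertices on the boundary of the hole.
\end{itemize}
We will show that $\Pp_2^\infty(\sigma<\tau_{\Lambda\ell})\ge c$ for a suitable $\Lambda$.

\emph{Step 1: a favourable embedding.} Condition on the number $N$ of faces, and embed the map as in Lemma~\ref{sphere}. Any five distinct points of the sphere can be ordered so that, when the first three are sent to $0,1,\infty$, the last two are at chordal distance at least $1/2$. To see this, send one point to $\infty$. Among the other four, send a member of the closest pair to $0$ and call its partner $z$. Of the remaining two, send the one nearer to $0$ to $1$, and call the other $z'$. Then $|z|\le1\le|z'|$ and $|z-z'|\ge|z|$. So $|z-z'|\ge|z'|/2$, which gives the assertion.

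Apply this to the centres of five uniform faces, and put $\rho=1/50$. By exchangeability, with probability at least $c$ there are two caps of radius $\rho$, with centres at least $23\rho$ apart, each containing at least $cN$ face centres. By Lemma~\ref{sphere} and Markov's inequality, we may also require $\sum_fd(f)^2\deg f\le C$. Call a face \emph{large} if $d(f)>\rho$. The sum of $\deg f$ over large faces is then at most $C$.

Let $\cC_j$ be the cap of radius $j\rho$ concentric with the first cap. For large $N$, at least $cN$ faces lie in $\cC_2$ and at least $cN$ lie outside $\cC_9$. The latter have at least $cN$ vertices between them: each face has at least three distinct vertices, and the incidence graph is planar and bipartite.

With conditional probability at least $c$, the root face has its centre in $\cC_1$ and the Brownian motion does two things. By some time $t_1$ it makes a loop surrounding $\cC_2$, without leaving $\cC_3$. By a later time $t_2$ it makes a loop surrounding $\cC_7$, without leaving $\cC_8$.

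Delete the edges hit by time $t_2$. The vertices outside $\cC_9$ then lie in at most $C$ components. Indeed, restore the boundedly many sides of large faces. A cut separating two such vertices would now be dual to a cycle of visited faces which are not large. This cycle lies in $\cC_9$, so it cannot separate them.

The target is a uniform vertex, independent of the motion. With conditional probability at least $c$, it therefore lies outside $\cC_9$ in a component with at least $cN$ vertices. On the resulting event, at least $cN$ faces are explored by time $t_1$. Moreover the unexplored map at time $t_2$ has at least $cN$ vertices, all outside $\cC_7$.

\emph{Step 2: the test function.} On this event, take a $[0,1]$-valued function on the sphere with Lipschitz constant $C$, equal to $1$ on $\cC_4$ and to $0$ outside $\cC_7$. Its restriction to the vertices has energy at most $C\sum_fd(f)^2\le C$. Change it to $1$ at all vertices of large faces. This adds at most $C$ to the energy.

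The function is now $1$ on every face visited by time $t_1$. If $\tau_\ell$ has occurred by then, it is $1$ on the boundary of the hole at time $\tau_\ell$. We may then set it to $1$ on everything explored by $\tau_\ell$ without increasing the energy. At time $t_2$ it vanishes on the boundary of the hole, except at vertices of large faces. These occupy at most $C$ positions on that boundary. We can thus fix $K_0$ so that $\sigma$ occurs by time $t_2$ whenever $\tau_\ell$ occurs by time $t_1$.

\emph{Step 3: change of measure.} By (P4), there are constants $c_0,c_1>0$ such that, for all large $k$, the event above occurs together with $N\in[k,2k]$ with probability at least $c_0k^{-1/2}$, and the two volumes in Step~1 are then at least $c_1k$.

Take $k=K_1\ell^2$. By \eqref{vol},
\[
\Pp^\bullet_2(V_{\tau_\ell\wedge\tau_0}\ge c_1k-1)\le C\ell/(c_1k),\qquad
\Pp^\bullet_2(\tau_{\Lambda\ell}<\infty)=2/(\Lambda\ell).
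\]
Choose $K_1$, and then $\Lambda$, so that each of these is at most $c_0k^{-1/2}/4$. Outside the first of these exceptional events, $\tau_\ell$ occurs by time $t_1$. So with probability at least $c_0k^{-1/2}/2$ we have $\sigma<\tau_{\Lambda\ell}$, and the unexplored map at time $\sigma$ has at least $c_1k$ vertices. By (P1), (P4) and (P2),
\[
\frac{c_0}{2\sqrt k}\le\frac{C}{\sqrt{c_1k}}\,\E^\bullet_2[P_\sigma;\ \sigma<\tau_{\Lambda\ell}]
=\frac{2C}{\sqrt{c_1k}}\,\Pp^\infty_2(\sigma<\tau_{\Lambda\ell}).
\]
Hence $\Pp^\infty_2(\sigma<\tau_{\Lambda\ell})\ge c$. Condition on the explored map and the Brownian path at time $\tau_\ell$, and choose a favourable outcome. By (P1), the continuation is an exploration under $\Pp^\infty_\ell$ with the same probability bound.

\emph{Step 4: the exceptional vertices.} After time $\sigma$, treat in turn each boundary vertex $v$ where the function is nonzero. Peel the two boundary edges at $v$, and then one of the new boundary edges at $v$. By (P2), with probability at least $c$ the first two steps reveal new faces and the third glues together the two boundary edges at $v$. This removes $v$ from the boundary. Give the new vertices the value $0$.

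With probability at least $c^{K_0}$ all these attempts succeed. The energy and the perimeter have then increased by at most $CK_0$, and the function extends by zero to the unexplored map. Continue peeling arbitrarily, and replace $\Lambda$ by $2\Lambda$. Finally, by \eqref{vol} and Markov's inequality, the volume bound can be added by increasing $K$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{neckprop}]
We may assume $\gamma\le1/64$.

\emph{The weights.} With probability tending to one, a uniform planar map with $N$ edges has a unique largest $3$-connected component. It has at least $cN$ edges, and it is uniform given its size \cite{GW,BFSS}. In the associated quadrangulation, this component is obtained by collapsing $2$-cycles and emptying separating $4$-cycles. Keeping one random edge from each collapsed class realizes it as a submap, the \emph{core}, whose faces are bounded by $4$-cycles. Give each face of the core a weight $\mu$ equal to the number of faces of the whole quadrangulation inside it.

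Root the quadrangulation uniformly and pass to a subsequential local limit, with the edges of the core marked. The limit is the UIPQ, and its root edge is marked with positive probability. Conditionally on this event, the rooted core has the law of $Q_\infty$. The weighted core is a local limit of uniformly rooted finite weighted maps, so it satisfies the mass transport principle. By Fatou's lemma, $\E\mu(e)\le1/c$. Almost sure properties of the UIPQ persist under the conditioning.

\emph{Independent stages.} Explore the UIPQ in stages, with stage $i$ running from $\tau_{\Lambda^i}$ to $\tau_{\Lambda^{i+1}}$. For large $i$, use in stage $i$ the exploration of Lemma~\ref{annulus}. By (P1) the stages are independent.

Fix $m\ge K/\gamma$, and group the stages into blocks of $m+1$. Call the block starting with stage $i$ \emph{successful} if its last $m$ stages have the property in Lemma~\ref{annulus}, and its first stage reveals at least $K\sum_{j=1}^m\Lambda^{2(i+j)}$ faces. By \eqref{heavy}, all late blocks succeed with probability bounded below. So almost surely the successful blocks have lower density at least a positive constant.

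In a successful block, let $E_1$ and $E_2$ be the sets of faces explored at the ends of the first and last stages. Then $|E_2|\le2|E_1|$. Let $I$ be the set of vertices explored at the end of the first stage, and $O$ the vertex set of the map unexplored at the end of the block. Both sets are connected, $I$ contains the root vertex, and $O$ is infinite.

Extend each of the $m$ functions from Lemma~\ref{annulus} by $1$ to the part explored before its stage. Their gradients have disjoint supports. Their average $\varphi$ therefore has energy at most $K/m\le\gamma$. It equals $1$ on $I$ and $0$ on $O$.

\emph{Passing to the core.} Let $H$ be the set of cells of the core with a vertex in $I$, and $D$ the set of cells with no vertex in $O$. A path can enter or leave the inside of a cell only through one of its four vertices. This has three consequences.
\begin{itemize}
\item Every face in $E_1$ lies in a cell of $H$.
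\item Every face lying in a cell of $D$ belongs to $E_2$.
\item The vertices of the cells in $H$ span a connected subgraph of the core, as do those of the cells outside $D$.
\end{itemize}
The first two give $\mu(D)\le|E_2|\le2|E_1|\le2\mu(H)$. Since $\varphi$ changes by at most $\sqrt\gamma\le1/8$ along an edge, it is at least $3/4$ on the cells in $H$ and at most $1/4$ on those outside $D$. Hence $(H,D)$ is a $\gamma$-neck around $e$.

The necks from different blocks are nested. Also $D\subset\cB(e,|E_2|+1)$, because $E_2$ is connected. By \eqref{vol} and Borel--Cantelli, eventually $V_{\tau_{\Lambda^i}}\le\Lambda^{3i}$. So $\cB(e,r)$ contains the necks from the successful blocks among the first $c\log r$ blocks.
\end{proof}

\section{\large\bf Finite length}\label{length}

We first describe how a neck appears in a squaring. Write $\mathbb D(z,\rho)$ for the open disc of radius $\rho$ about $z$.

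\begin{lemma}\label{disc}
There is an absolute constant $\gamma>0$ with the following property. Let $(H,D)$ be a $\gamma$-neck around $f$, and consider the squaring rooted at a cell $g\notin D$. Suppose that the square of $f$ has positive size, and let $z$ be its centre. Let $\rho$ be the diameter of the union of the squares of $H$. Then $\mathbb D(z,40\rho)$ is covered by the squares of $D$ and meets no other square.
\end{lemma}

\begin{proof}
Fix $a\in(1/4,3/4)$. Delete from $Q_\infty$ the component of $\{\varphi>a\}$ containing the vertices of $H$. Let $O_a$ be the remaining component that contains the vertices of the cells outside $D$, and let $I_a$ be its complement. Both are connected and $I_a$ is finite. So the cells with vertices in both sets form a cycle $\Gamma_a$ in the dual of $Q_\infty$. On each of these cells, $\min\varphi\le a<\max\varphi$.

Consecutive cells of $\Gamma_a$ share an edge of $Q_\infty$, so their squares share a corner. The union of these squares is thus connected. By the maximum principle on $I_a$, its bounding box contains all squares of $H$. Its diameter is therefore at least $\rho/2$.

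Suppose that this union meets $\mathbb D(z,40\rho)$ for every $a$. Let $b(x)$ be the diameter of the intersection of the square of a cell $x$ with $\mathbb D(z,41\rho)$. Then $\sum_{x\in\Gamma_a}b(x)\ge\rho/2$ for every $a$. Comparing areas gives $\sum_xb(x)^2\le C\rho^2$. Integrating over $a$ and applying Cauchy--Schwarz, we get
\[
\rho/4\le\sum_xb(x)\Big(\max_x\varphi-\min_x\varphi\Big)\le C\rho\sqrt\gamma .
\]
This is false for small $\gamma$. So fix $a$ such that no square of $\Gamma_a$ meets $\mathbb D=\mathbb D(z,40\rho)$.

Let $\Sigma$ be the union of the squares of the cells with all four vertices in $I_a$. These cells belong to $D$ and include $f$. Take a point of $\mathbb D$ on a side of one of these squares. With finitely many exceptions, the other side is covered there by a square sharing the corresponding vertex (Section~\ref{currents}). That square is not in $\Gamma_a$, so it is also one of the squares forming $\Sigma$. Thus $\partial\Sigma\cap\mathbb D$ is finite, and $\mathbb D\subset\Sigma$.

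It follows that no square of positive size whose cell has a vertex in $O_a$ meets $\mathbb D$. A square of size zero lies on a square of positive size with which it shares a vertex. So no square of a cell outside $D$ meets $\mathbb D$.
\end{proof}

Fix this $\gamma$. The next lemma improves the Cauchy--Schwarz inequality by a constant factor for each neck.

\begin{lemma}\label{gain}
Let $W$ be a finite set of cells and let $g\notin W$. Let $W'$ be the set of cells around which $W$ contains $m\ge1$ nested $\gamma$-necks. Then
\[
\sum_{f\in W'}|Y(g,f)|\le C\,(0.97)^{m/4}\Big(\mu(W)\sum_{f\in W}Y(g,f)^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Use the squaring rooted at $g$. Let $\Sigma$ be the union of the squares of $W$. Let $\hat\mu$ be the measure placing mass $\mu(f)$ at the centre of the square of each $f\in W$. Write $|\cdot|$ for area.

By the one-third trick, there are four dyadic grids such that every closed disc of radius $\rho$ lies in a dyadic square of side at most $12\rho$ from one of them. Call a dyadic square $q$ \emph{lopsided} if one of its children has at least half of its $\hat\mu$-mass. For every $q$,
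\[
\sum_{q'\text{ child of }q}\sqrt{\hat\mu(q')|q'|}\le\sqrt{\hat\mu(q)|q|}.
\]
If $q$ is lopsided, the right side may be multiplied by $\sqrt{1/8}+\sqrt{3/8}<0.97$.

Let $f\in W'$ have a square of positive size, with centre $z$. For each of its necks, take $\rho$ as in Lemma~\ref{disc}, and a dyadic square of side at most $12\rho$ containing $\overline{\mathbb D}(z,\rho)$. This dyadic square has mass at least $\mu(H)$. Its parent lies in $\mathbb D(z,40\rho)\subset\Sigma$ and has mass at most $\mu(D)$, so the parent is lopsided. By nestedness and Lemma~\ref{disc}, successive values of $\rho$ grow by a factor of at least $40$. The $m$ parents are therefore distinct.

Assign $f$ to a grid containing at least $m/4$ of these parents. In that grid, let $q_f$ be the dyadic square containing $z$ whose side lies in $(|Y(g,f)|/8,|Y(g,f)|/4]$. The squares $q_f$ are disjoint, have mass at least one, and each has at least $m/4$ lopsided ancestors inside $\Sigma$.

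For each grid, iterate the displayed inequality down from the maximal dyadic squares in $\Sigma$. Then apply Cauchy--Schwarz to the sum over those maximal squares. This gives
\[
\sum_f|q_f|^{1/2}\le(0.97)^{m/4}\sqrt{\mu(W)|\Sigma|},
\]
where the sum is over the cells assigned to the grid. Summing over the four grids completes the proof.
\end{proof}

\begin{proposition}\label{count}
There is $\zeta>0$ such that almost surely $\#\{g:|Y(e,g)|>\eps\}=O(\eps^{-1+\zeta})$.
\end{proposition}

\begin{proof}
It suffices to consider $\eps=2^{-i}$. With $\alpha$ from Lemma~\ref{union}, put $r=\lfloor\eps^{-\alpha/4}\rfloor$. Call a cell $f$ \emph{good} if $\cB(f,r)$ contains at least $c\log r$ nested $\gamma$-necks around $f$, with $c$ from Proposition~\ref{neckprop}. The root is good for all large $i$. Choose $\beta\in(0,1)$ so that, for large $r$, the prefactor in Lemma~\ref{gain} with this many necks is at most $r^{-\beta}$. Set
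\[
\delta=\beta/12,\qquad k_1=\eps^{-1}r^{-\beta/2},\qquad k_2=\eps^{-1}r^{\beta/2}.
\]

For a cell $x$, let $W(x)=\cB(x,2r)$, and for $j=1,2$ let
\[
C_j(x)=W(x)\cup\bigcup_{f\in W(x)}A_{k_j}(f).
\]
Call $x$ \emph{regular} if
\[
|C_j(x)|\le2k_j\ \ (j=1,2),\qquad \mu(W(x))\le r^{4+\delta},\qquad\sum_{f\in W(x)}R_{k_1}(f)\le r^{4+\delta}/k_1.
\]

We claim that almost surely, for large $i$, every $x\in\cB(e,r)$ is regular. The first condition follows from Lemma~\ref{union}, since $3r\le k_1^\alpha$. For the other two, let $\psi$ be $\mu$ or $k_1R_{k_1}$. By Proposition~\ref{neckprop} and Lemma~\ref{sand}, $\E\psi(e)\le C$. Let each cell $f$ with $|\cB(f,3r)|\le r^{4+\delta/2}$ send mass $\psi(f)$ to every cell of that ball. The expected mass received by $e$ is at most $Cr^{4+\delta/2}$, so eventually the mass received is at most $r^{4+\delta}$. By Lemma~\ref{balls}(i), eventually every $f\in\cB(e,3r)$ sends mass to $e$. This proves the claim.

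Now define
\[
X(f,x)=\sum_{g\in C_2(x)\setminus C_1(x)}|Y(f,g)|.
\]
Let $x$ be regular. A good cell in $\cB(x,r)$ has its necks inside $W(x)$. Apply Lemma~\ref{gain} with $W=W(x)$ for each $g\in C_2(x)\setminus C_1(x)$, and then Cauchy--Schwarz in $g$. Since $Y$ is symmetric,
\begin{align*}
\sum_{f\in\cB(x,r)\text{ good}}X(f,x)
&\le r^{-\beta}\Big(\mu(W(x))\,|C_2(x)|\sum_{f\in W(x)}\sum_{g\notin C_1(x)}Y(f,g)^2\Big)^{1/2}\\
&\le r^{-\beta}\big(r^{4+\delta}\cdot2k_2\cdot r^{4+\delta}/k_1\big)^{1/2}\le2r^{4+\delta-\beta/2}.
\end{align*}
By mass transport,
\[
\E\Big[1_{\{e\text{ good}\}}\sum_{x\in\cB(e,r)\text{ regular}}X(e,x)\Big]\le2r^{4+\delta-\beta/2}.
\]
By Borel--Cantelli, the sum is eventually at most $r^{4+2\delta-\beta/2}$. Eventually it also has at least $r^{4-\delta}$ terms, by the claim and Lemma~\ref{balls}(i). So for all large $i$ there is a regular $x\in\cB(e,r)$ with $X(e,x)\le r^{3\delta-\beta/2}$. By Lemma~\ref{sand}, we also have $R_{k_2}(e)\le r^\delta/k_2$ for all large $i$.

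Split the cells $g$ according to whether they lie in $C_1(x)$, in $C_2(x)\setminus C_1(x)$, or outside $C_2(x)$. Since $A_{k_2}(e)\subset C_2(x)$,
\[
\#\{g:|Y(e,g)|>\eps\}\le2k_1+\eps^{-1}X(e,x)+\eps^{-2}R_{k_2}(e)\le4\eps^{-1}r^{-\beta/4}.
\]
We may take $\zeta=\alpha\beta/16$.
\end{proof}

\section{\large\bf Proof of Theorem~\ref{main}}\label{proof}

Parts (b) and (c) are Proposition~\ref{bc}. The sides of the squares of $S_\infty$ are the numbers $|Y(e,g)|/Y(e,e)$ for $g\neq e$, so the count in (a) is Proposition~\ref{count}. Summing over dyadic ranges shows that the sides are $p$-summable for every $p>1-\zeta$. In particular their sum $\mathcal L$ is finite.

By (b), $S_\infty$ consists of $Z$ and the boundaries of the squares, so its length is at most $4\mathcal L$. The points of the rectangle within distance $\eps$ of $S_\infty$ have area at most $4\eps\mathcal L$. Hence a maximal $\eps$-separated subset of $S_\infty$ has $O(1/\eps)$ points, and discs of radius $\eps$ about them cover $S_\infty$. One side of the rectangle already needs $c/\eps$ discs. \qed

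\section{\large\bf Further questions}\label{quests}

\begin{enumerate}
\item We have not found the true exponents. A heuristic KPZ computation for $\sqrt{8/3}$-LQG suggests that the side lengths are $p$-summable for $p>1-1/\sqrt3$ and not for smaller $p$. It also suggests that the count in Theorem~\ref{main}(b) is $\eps^{-2/3+o(1)}$. Are these predictions correct?
\item The squares of $S_n$ crowd towards $Z$. After magnifying about $Z$, does their counting measure converge to the LQG measure, in the spirit of question (1) of \cite[\S6]{AL}? Our argument produces necks with positive probability and does not identify any scaling limit.
\item Does the length of $S_n$ converge almost surely to the length of $S_\infty$? Is $\E\sum_g|Y(e,g)|$ finite?
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{A} L. Addario-Berry, \emph{Growing random 3-connected maps, or comment s'enfuir de l'hexagone}, arXiv:1402.2632.
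\bibitem{AL} L. Addario-Berry and N. Leavitt, \emph{Random infinite squarings of rectangles}, arXiv:1405.2870.
\bibitem{BFSS} C. Banderier, P. Flajolet, G. Schaeffer and M. Soria, \emph{Random maps, coalescing saddles, singularity analysis, and Airy phenomena}, Random Structures Algorithms 19 (2001).
\bibitem{BS} D. Beliaev and S. Smirnov, \emph{On dimension of porous measures}, Math. Ann. 323 (2002).
\bibitem{BC} I. Benjamini and N. Curien, \emph{Simple random walk on the uniform infinite planar quadrangulation: subdiffusivity via pioneer points}, Geom. Funct. Anal. 23 (2013).
\bibitem{BGS} F. Bertacco, E. Gwynne and S. Sheffield, \emph{Scaling limits of planar maps under the Smith embedding}, arXiv:2306.02988.
\bibitem{BSST} R. L. Brooks, C. A. B. Smith, A. H. Stone and W. T. Tutte, \emph{The dissection of rectangles into squares}, Duke Math. J. 7 (1940).
\bibitem{Bu} T. Budd, \emph{The peeling process of infinite Boltzmann planar maps}, Electron. J. Combin. 23 (2016).
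\bibitem{C1} N. Curien, \emph{A glimpse of the conformal structure of random planar maps}, Comm. Math. Phys. 333 (2015).
\bibitem{C2} N. Curien, \emph{Peeling Random Planar Maps}, Lecture Notes in Math. 2335, Springer, 2023.
\bibitem{DS} B. Duplantier and S. Sheffield, \emph{Liouville quantum gravity and KPZ}, Invent. Math. 185 (2011).
\bibitem{FPS} \'E. Fusy, D. Poulalhon and G. Schaeffer, \emph{Dissections, orientations, and trees with applications to optimal mesh encoding and random sampling}, ACM Trans. Algorithms 4 (2008).
\bibitem{GW} Z. Gao and N. C. Wormald, \emph{The size of the largest components in random planar maps}, SIAM J. Discrete Math. 12 (1999).
\bibitem{GNS} O. Gurel-Gurevich, A. Nachmias and S. Sachdeva, \emph{A tight bound on localization of electrical flows}, preprint, 2026.
\bibitem{H} N. Holden, \emph{The Tutte embedding of tree-weighted planar maps converges to Liouville quantum gravity}, arXiv:2610.10501.
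\bibitem{HY} N. Holden and P. Yu, \emph{The circle packing and Riemann uniformization embedding of the tree-weighted planar maps converges to Liouville quantum gravity}, arXiv:2610.10505.
\bibitem{LP} L. Levine and Y. Peres, \emph{Strong spherical asymptotics for rotor-router aggregation and the divisible sandpile}, Potential Anal. 30 (2009).
\bibitem{LW} M. Luczak and P. Winkler, \emph{Building uniformly random subtrees}, Random Structures Algorithms 24 (2004).
\bibitem{LyPe} R. Lyons and Y. Peres, \emph{Probability on Trees and Networks}, Cambridge University Press, 2016.
\bibitem{OAI} OpenAI, \emph{Canonical conformal limits of subcritical FK planar maps}, preprint, 2026, github.com/openai/math.
\bibitem{OSS} Y. Ouyang, D. Spector and C. B. Stockdale, \emph{A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform}, preprint, 2026.
\bibitem{SRS} A. Schild, S. Rao and N. Srivastava, \emph{Localization of electrical flows}, Proc. 29th ACM--SIAM Symposium on Discrete Algorithms, 2018.
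\end{thebibliography}

\end{document}
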